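# Busemann Spaces with Non-Negative Curvature: Structure Theory without Auxiliary Assumptions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We develop the structure theory of Busemann concave spaces assuming only that the Hausdorff dimension is finite. The dimension is an integer $n$, the $n$-dimensional Hausdorff measure is positive and finite on balls, and the singular strata obey the optimal dimension bounds. Outside a closed set of codimension at least two, the space is a Lipschitz manifold with boundary. Finally, all normed tangent cones are isometric to one another. These results remove the $S$-concavity and semi-convexity hypotheses from the theorems of Han and Yin and answer two questions left open by them.

**Keywords:** Busemann concave spaces, tangent cones, singular strata, bi-Lipschitz charts, Berwald property

## 1. Introduction

### 1.1. Motivation and background

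Burago, Gromov and Perelman [BGP] showed that a lower curvature bound in the sense of Alexandrov forces a finite-dimensional space to be close to a Riemannian manifold at most points. Their hypothesis excludes all non-Euclidean normed spaces. The following weaker condition allows them.

**Definition.** A complete geodesic space $(X,d)$ is *Busemann concave* if any two constant-speed geodesics $\gamma,\eta:[0,1]\to X$ with $\gamma(0)=\eta(0)$ satisfy
$$d(\gamma(t),\eta(t))\ge t\,d(\gamma(1),\eta(1)),\qquad 0\le t\le 1.\tag{1.1}$$

Examples include non-negatively curved Alexandrov spaces, strictly convex Banach spaces, and products of these. Kell [Ke] constructed tangent cones $T_x$ for such spaces. He also proved the measure contraction property $\mathrm{MCP}(0,n)$, provided that the Hausdorff measure $\mathcal H^n$ is non-trivial. Under the same proviso, rectifiability follows from Magnabosco–Mondino–Rossi [MMR] or Li [Li].

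Han and Yin [HY1] obtained a non-trivial Hausdorff measure, a dense manifold part and estimates for singular strata under two further assumptions. One is local semi-convexity, which they removed in [HY2]. The other is Ohta's *$S$-concavity*: for all points $z$ and geodesics $\gamma$,
$$d(z,\gamma(t))^2\ge(1-t)d(z,\gamma(0))^2+t\,d(z,\gamma(1))^2-St(1-t)\,d(\gamma(0),\gamma(1))^2 .\tag{1.2}$$
This condition underlies their angles and strainers. It fails, for every $S$, already in the Busemann concave plane $\ell_p^2$ with $1<p<2$. Even assuming it, they leave open whether all normed tangent cones are isometric [HY1, §7.2], and whether the interior singular set has codimension two [HY2, Remark 1.5].

Related results are known in non-positive curvature. Fujioka and Tashiro [FT] obtain manifolds with boundary and almost isometric charts for locally Busemann *convex* spaces with non-collapsed MCP. Fujioka and Gu [FG], extending work of Andreev, split the tangent cones of geodesically complete Busemann convex spaces and stratify these spaces.

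### 1.2. Main results

Throughout, **$X$ is a Busemann concave space of finite Hausdorff dimension, not a single point**. Nothing else is assumed.

**Theorem 1.1.** *The Hausdorff dimension $n$ of $X$ is an integer and equals the topological dimension. The space $X$ is proper, doubling and $n$-rectifiable, and*
$$0<\mathcal H^n(\bar B(x,r))\le\omega_nr^n\qquad(x\in X,\ r>0).$$
*Moreover, $(X,d,\mathcal H^n)$ satisfies $\mathrm{MCP}(0,n)$.*

The *spine* $Z(T_x)$ is the set of points of $T_x$ that can serve as its vertex; see §3.2. Put
$$\mathcal S_k=\{x:\dim Z(T_x)\le k\},\qquad \mathcal S_{-1}=\emptyset .$$
A point $x$ is *regular* if $T_x$ is a normed space.

**Theorem 1.2.** *Each spine $Z(T_x)$ is a normed space, and its translations extend to isometries of $T_x$ with constant displacement. Furthermore:*

1. *$\dim_H\mathcal S_k\le k$ for all $k\ge0$.*
2. *The regular points are exactly the points outside $\mathcal S_{n-1}$, and their tangent cones have dimension $n$.*
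3. *If $x\in\mathcal S_{n-1}\setminus\mathcal S_{n-2}$, then $T_x$ is a closed half-space in an $n$-dimensional normed space.*

The cube $[0,1]^n$ shows that (1) is sharp for every $k\le n$.

**Theorem 1.3.** *There is a closed set $\Sigma\subset\mathcal S_{n-2}$ such that $X\setminus\Sigma$ is a Lipschitz $n$-manifold with boundary. For every $\varepsilon>0$, each regular point has a neighborhood that is $(1+\varepsilon)$-bi-Lipschitz to an open subset of a normed space. In particular, $X$ contains an open dense $n$-manifold of full measure.*

**Theorem 1.4.** *There is a single normed space $V$ such that $T_x$ is isometric to $V$ at every regular point, and to a half-space of $V$ at every point of $\mathcal S_{n-1}\setminus\mathcal S_{n-2}$.*

Hence $S$-concavity can be tested on one tangent cone.

**Corollary 1.5.** *The space $X$ is $S$-concave if and only if $V$ is. In particular, if one tangent cone of $X$ is Euclidean, then $X$ is an Alexandrov space of non-negative curvature.*

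**Remark 1.6.** Theorems 1.2(3) and 1.4 answer the two questions above. Our strata are defined by tangent cones, since the strainers of [HY1, HY2] require (1.2). We do not decide whether $V$ must be strictly convex, and we do not obtain a topological stratification of $\Sigma$.

### 1.3. Main ideas and tools

By (1.1), small balls contain expanded copies of large ones. Falconer's method for quasi-self-similar sets [Fa] turns this into a sharp packing bound. Dimension reduction in the style of Federer, Almgren and White [Wh] then produces regular points before any reference measure is available.

Volume rigidity replaces angles. All unit balls of $n$-dimensional normed spaces have the same Hausdorff measure, so closeness to a normed space passes from one scale to all smaller ones, as in Cheeger–Colding theory [CC]. Combined with the monotonicity of asymptotic rays from [Ke], this shows that distance coordinates are almost isometric.

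For Theorem 1.4 we adapt a parity argument that Ivanov and Lytchak [IL] used for smooth Busemann convex Finsler metrics. A one-sided second-order inequality changes sign when directions are reversed, so it is an equality. We obtain the necessary regularity almost everywhere. We then integrate along geodesics, using a measure estimate of the type introduced by Bianchini and Cavalletti [BC].

### 1.4. Organization of the paper

Section 2 collects preliminaries, and Section 3 studies tangent cones. Theorem 1.2 is proved in Section 4, Theorems 1.1 and 1.3 in Section 5, and the remaining results in Section 6.

## 2. Preliminaries and notation

### 2.1. Limits and radial maps

Geodesics are minimizing and have constant speed. They are defined on $[0,1]$ unless they are said to have unit speed. We write $X/r$ for $(X,d/r)$.

Fix a non-principal ultrafilter on $\mathbb N$. Limits of sequences indexed by $i$, the symbols $o$ and $O$ for such sequences, and the phrase "for most $i$" refer to it. A *limit space* is a pointed ultralimit $(Y,y)=\lim(X/r_i,x_i)$. A *limit geodesic* in $Y$ is a limit of geodesics of $X$. Limit geodesics join any two points, can be restricted and reversed, and satisfy (1.1).

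We will see that $X$ is doubling. So limit spaces are proper, and they are pointed Gromov–Hausdorff limits along subsequences. Let $d_{GH}$ be a metric inducing this convergence.

A *radial map* $A\dashrightarrow B$ between complete pointed spaces is a $1$-Lipschitz map from a subset of $A$ **onto** $B$ that preserves the distance to the base point. We always extend it to the closure of its domain. Compositions and ultralimits of radial maps are radial.

### 2.2. Normed spaces

We normalize Hausdorff measures to agree with Lebesgue measure on Euclidean space, and $\omega_m$ is the volume of the Euclidean unit ball. We use the following results.

* **Kirchheim [Ki].** Balls of radius $r$ in an $m$-dimensional normed space have measure $\omega_mr^m$. Let $g$ be a bi-Lipschitz map from an open subset of $\mathbb R^m$ into a metric space. For almost every $y$ there is a norm $N_y$, the *metric differential*, with
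$$d(g(a),g(b))=N_y(a-b)+o(|a-y|+|b-y|).$$
The pull-back of $\mathcal H^m$ has density $\omega_m/\mathrm{Leb}\{N_y\le1\}$.
* **Mankiewicz [Ma].** An isometry between connected open subsets of normed spaces is the restriction of an affine isometry.
* **Le Donne [LD].** A locally compact, geodesic, isometrically homogeneous space admitting a non-trivial dilation is a sub-Finsler Carnot group. Isometries of such a group that fix the identity are automorphisms [KL].

A norm on $\mathbb R^m$ is twice differentiable almost everywhere, and its linear isometries preserve an inner product. Its differentials on any set of full measure span the dual space, since otherwise it would be constant on a line.

A *model space* $(H,0)$ is either a finite-dimensional normed space or a closed half-space of one with $0$ on its boundary. We write $L=H\cap(-H)$. Model spaces of a fixed dimension and type form a compact family.

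**Lemma 2.1.** *Let $H$ be an $m$-dimensional model space and $f:(H,0)\dashrightarrow(Y,y)$ a radial map. Suppose that $Y$ is proper and geodesic, that every closed $r$-ball of $Y$ has measure in $(0,\omega_mr^m]$, and that*
$$\mathcal H^m(\bar B(y,r))=\mathcal H^m(\bar B_H(0,r))\qquad\text{for all }r.$$
*If $H$ is a normed space or $Y$ is a model space, then $f$ is an isometry defined on all of $H$. It is linear when $Y$ is a model space.*

*Proof.* The map $f$ does not increase measure, and it maps the part of its domain in $\bar B_H(0,r)$ onto $\bar B(y,r)$. So its closed domain has full measure and equals $H$. By considering complements, $\mathcal H^m(f(A))=\mathcal H^m(A)$ for bounded Borel sets $A$.

Let $\bar B(u,r)$ be a ball of the ambient normed space contained in $H$. Its image is a compact subset of $\bar B(f(u),r)$ of full measure, hence the whole ball. Two disjoint balls cannot have the same image, so $f$ is injective on the interior of $H$.

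These two facts show that $f$ is an isometry if $H$ is a normed space, and a local isometry on the interior in general. If $Y$ is a model space, the image balls have measure $\omega_mr^m$ and so are ambient balls. Mankiewicz's theorem makes $f$ locally affine on the interior, hence the restriction of a linear isometry. ∎

**Lemma 2.2.** *Let $A_t$, $0<t\le1$, be linear isometries preserving a model space $H$, with $A_1=I$. If $t\mapsto tA_tu$ is a geodesic for each $u\in H$, then $A_t=I$ for all $t$.*

*Proof.* The curve $A_t$ is locally Lipschitz. Where it is differentiable, $A_t+tA_t'$ preserves the norm on $H$, hence everywhere. Put $J=tA_t^{-1}A_t'$. For an invariant inner product, $J$ is skew and $I+J$ is orthogonal. Thus $J^TJ=0$ and $A_t'=0$. ∎

## 3. Tangent cones

### 3.1. Packing and the exponential map

Put $s=\dim_HX$.

**Lemma 3.1.** *For $0<\varepsilon\le1$, an $\varepsilon R$-separated subset of $\bar B(p,R)$ has at most $(8/\varepsilon)^s$ points.*

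*Proof.* Let $x_1,\dots,x_M$ be such a subset, and put $\theta=\varepsilon/8$. We define points $y_w$ indexed by words in $\{1,\dots,M\}$. Let $y_\emptyset=p$. If $w$ has length $m-1$, let $y_{wj}$ be the point with parameter $\theta^m$ on a geodesic from $y_w$ to $x_j$.

Inductively, all these points lie in $\bar B(p,R)$ and $d(y_w,y_{wj})\le2R\theta^m$. Hence all descendants of $y_{wj}$ lie within $\frac27\varepsilon R\theta^m$ of it. By (1.1), $d(y_{wj},y_{wk})\ge\varepsilon R\theta^m$ for $j\ne k$.

So infinite words that first differ at place $m$ define points of $X$ at distance at least $\frac37\varepsilon R\theta^m$. These points form a set of dimension at least $\log M/\log(1/\theta)$, which gives the claim. ∎

Thus $X$ is doubling and proper. Every limit space has dimension at most $s$ and locally finite $\mathcal H^s$-measure.

We recall the tangent cone from [Ke]. For geodesics $\gamma,\eta$ from $x$ and $a,b\ge0$, put
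$$d(a\gamma^+,b\eta^+)=\lim_{t\to0}\frac{d(\gamma(at),\eta(bt))}{t}.$$
By (1.1) the quotient increases as $t$ decreases, so the limit exists. The completed metric quotient is $T_x$, with vertex $o$. It is proper by Lemma 3.1.

Let $D_x$ be the set of *initial vectors* $\gamma^+$. By (1.1),
$$\exp_x:D_x\to X,\qquad\gamma^+\mapsto\gamma(1),$$
is a well-defined radial map, and $\exp_x(t\gamma^+)=\gamma(t)$. The set $D_x$ is closed. Indeed, if $\gamma_j^+\to u$, the geodesics $\gamma_j$ converge to a geodesic $\gamma$ with $d(\gamma^+,\gamma_j^+)\le d(u,\gamma_j^+)$.

The maps $u\mapsto\exp_x(ru)$ into $X/r$ are radial. Their distortion tends to zero, as $r\to0$, on each finite subset of the dense set $\bigcup_\lambda\lambda D_x$. Being $1$-Lipschitz, they have distortion tending to zero on bounded sets. They therefore realize the convergence $(X/r,x)\to(T_x,o)$.

### 3.2. The spine

Let $T$ be a proper geodesic space. A *dilation group at $z\in T$* is a family of maps $\delta_\lambda:T\to T$, $\lambda>0$, fixing $z$, such that $\delta_1=\mathrm{id}$, $\delta_\lambda\delta_\mu=\delta_{\lambda\mu}$, and
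$$d(\delta_\lambda x,\delta_\lambda x')=\lambda d(x,x'),\qquad d(\delta_\lambda x,\delta_\mu x)=|\lambda-\mu|\,d(z,x).$$
The *spine* $Z(T)$ is the set of points that admit a dilation group. The scalings of $T_x$ show that $o\in Z(T_x)$.

**Proposition 3.2.** *Let $\delta$ be a dilation group at $o\in T$.*

1. *With the induced metric, $Z=Z(T)$ is a finite-dimensional normed space with origin $o$, on which $\delta_\lambda$ is multiplication by $\lambda$.*
2. *The translations of $Z$ extend to an isometric action $x\mapsto x+w$ on $T$ with*
$$d(x,x+w)=\|w\|,\qquad\delta_\lambda(x+w)=\delta_\lambda x+\lambda w.$$

*Proof.* (1) The set $Z$ is closed by the Arzelà–Ascoli theorem, and it is invariant under all bijective similarities of $T$. Let $z,z'\in Z$, and let $\delta^z$ denote a dilation group at $z$. The points $z_\lambda=\delta^z_\lambda z'$, $0<\lambda\le1$, trace a geodesic in $Z$ from $z$ to $z'$. The isometries $\delta^{z_\lambda}_{1/\lambda}\delta^z_\lambda$ send $z'$ to $z_\lambda$. As $\lambda\to0$, they subconverge to an isometry sending $z'$ to $z$.

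By Le Donne's theorem, $Z$ is a point or a sub-Finsler Carnot group, and we may take $o$ as its identity. The map $\delta_\lambda|_Z$ differs from the Carnot dilation by an isometry fixing $o$. It is thus an automorphism and preserves the commutator subgroup. That subgroup contains no non-constant rectifiable curve, whereas the curves $\lambda\mapsto\delta_\lambda z$ are geodesics. So it is trivial and $Z$ is a normed space. Lemma 2.2 shows that all dilation groups act on $Z$ by homotheties.

(2) Given $w\in Z$, dilate by the factor $1+1/j$ about $-jw$. This moves $x$ by $d(-jw,x)/j$, which tends to $\|w\|$. A subsequential limit is an isometry $\tau_w$ of $T$ with constant displacement $\|w\|$ that translates $Z$ by $w$.

We claim that an isometry $g$ with bounded displacement that fixes $o$ is the identity. Let $K$ be the compact group of isometries fixing $o$, and let $c_\lambda$ be conjugation by $\delta_\lambda$ on $K$. Then $c_\lambda(g)\to\mathrm{id}$ as $\lambda\to0$.

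If $\chi$ is an irreducible character of $K$, then $\chi\circ c_\lambda$ is a continuous family of irreducible characters. By orthogonality it is constant. Hence $\chi(g)=\chi(\mathrm{id})$ for all $\chi$, and $g=\mathrm{id}$ by the Peter–Weyl theorem.

The claim gives $\tau_w\tau_{w'}=\tau_{w+w'}$ and $\delta_\lambda\tau_w\delta_{1/\lambda}=\tau_{\lambda w}$. ∎

The orbits in $T\setminus Z$ of the group generated by these translations and by $\delta$ will be called *pages*. Each page contains a point $x$ with $d(x,Z)=d(x,o)=1$. Its closure is parametrized by
$$P(w,t)=\delta_tx+w,\qquad(w,t)\in Z\times[0,\infty),$$
where $\delta_0x=o$. Since $d(P(w,t),Z)=t$, the triangle inequality gives
$$\tfrac13\big(\|w-w'\|+|t-t'|\big)\le d\big(P(w,t),P(w',t')\big)\le\|w-w'\|+|t-t'|.\tag{3.1}$$
In particular, $\dim_HT\ge\dim Z+1$ unless $T=Z$.

## 4. Dimension and singular strata

**Proposition 4.1.** *We have $\dim_H\mathcal S_k\le k$.*

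*Proof.* Fix $\alpha>k$. Choose $\theta\in(0,1)$ and $M$ with $M\theta^\alpha<1$ such that the closed unit ball of any normed space of dimension at most $k$ is covered by $M$ open balls of radius $\theta/2$.

Let $T$ be the pointed tangent cone at a point of $\mathcal S_k$. We claim that there is $\varepsilon(T)>0$ with the following property. If $E\subset X$ has diameter at most $r$ and
$$d_{GH}\big((X/r,x),T\big)<\varepsilon(T)\qquad\text{for all }x\in E,$$
then $E$ is covered by $M$ sets of diameter at most $\theta r$.

Otherwise take counterexamples $E_i,r_i$ with $\varepsilon_i\to0$, choose $x_i\in E_i$, and let $(Y,y)=\lim(X/r_i,x_i)$. For every $z\in\lim E_i$, the space $(Y,z)$ is isometric to $T$. Hence $\lim E_i\subset Z(Y)\cap\bar B(y,1)$. This set is covered by $M$ open balls of radius $\theta/2$. So is $E_i\subset X/r_i$ for most $i$, a contradiction.

Countably many $d_{GH}$-balls, with centers $T^j$ and radii $\varepsilon(T^j)$, cover the set of tangent cones at points of $\mathcal S_k$. Therefore the sets
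$$E_{j,l}=\{x:\ d_{GH}((X/r,x),T^j)<\varepsilon(T^j)\text{ for all }r\le1/l\}$$
cover $\mathcal S_k$. By iteration, a subset of $E_{j,l}$ of diameter at most $1/l$ is covered by $M^m$ sets of diameter at most $\theta^m/l$. It is thus $\mathcal H^\alpha$-null. ∎

**Proposition 4.2.** *The dimension $s$ is an integer $n$. The set $\mathcal R$ of regular points equals $X\setminus\mathcal S_{n-1}$ and is dense. Its tangent cones have dimension $n$.*

*Proof.* Since $\exp_x$ is Lipschitz and onto, Lemma 3.1 gives $\dim_HT_x=s$ for all $x$. Let $n=\max_x\dim Z(T_x)\le s$. Then $X=\mathcal S_n$, so $s\le n$ by Proposition 4.1.

If $\dim Z(T_x)=n$, then $T_x=Z(T_x)$ by (3.1). The converse is clear. Finally, by (1.1) each ball $\bar B(x,R)$ is a Lipschitz image of a subset of any smaller concentric ball. So every ball has dimension $n$ and must meet $\mathcal R$. ∎

From now on, "almost every" refers to $\mathcal H^n$. Approximating base points by regular points and taking limits of exponential maps gives the following.

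**(4.1)** *Every pointed limit space is the image of a radial map from an $n$-dimensional normed space. In particular, closed $r$-balls in $X$ and in limit spaces have measure at most $\omega_nr^n$.*

**Lemma 4.3.** *If a limit space is a model space $(H,0)$, then its limit geodesics from $0$ are linear segments.*

*Proof.* Fix $t\in(0,1]$. As $\gamma$ ranges over the limit geodesics from $0$, the rule $\gamma(t)/t\mapsto\gamma(1)$ defines a radial map $H\dashrightarrow H$. By Lemma 2.1, $\gamma(t)=tA_t\gamma(1)$ for a linear isometry $A_t$ independent of $\gamma$. Apply Lemma 2.2. ∎

In a normed limit space, any point can serve as the origin. In particular, **the two halves of a geodesic passing through a regular point have opposite directions** in the tangent cone.

**Proposition 4.4.** *If $x\in\mathcal S_{n-1}\setminus\mathcal S_{n-2}$, then $(T_x,o)$ is an $n$-dimensional half-space model.*

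*Proof.* Write $T=T_x$ and $Z=Z(T)$, so that $\dim Z=n-1$. By (3.1), each page contributes a definite amount to the finite measure $\mathcal H^n(\bar B(o,2))$. So there is a finite number $m\ge1$ of pages, and each is open in $T$.

The closure of a page is a geodesic space: the part of a geodesic between its first and last points in $Z$ can be replaced by a segment of $Z$.

The parametrization $P$ has a metric differential $N$ at some interior point. The maps $(w,t)\mapsto(\lambda w+w_0,\lambda t)$ act transitively on the page and multiply distances by $\lambda$. Hence $P$ has the same metric differential $N$ at every interior point. Also $N(w,0)=\|w\|$. Lengths of Lipschitz curves in the closed page are therefore computed by $N$, and the closed page is a normed half-space.

It follows that $\mathcal H^n(\bar B(o,r))=m\omega_nr^n/2$. By (4.1), $m\le2$. If $m=2$, then (4.1) and Lemma 2.1 make $T$ a normed space, contradicting $\dim Z=n-1$. Thus $m=1$. ∎

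Propositions 3.2, 4.1, 4.2 and 4.4 prove Theorem 1.2. We define $\partial X$ as the closure of $\mathcal S_{n-1}\setminus\mathcal S_{n-2}$. As in (4.1), we obtain:

**(4.2)** *A limit space whose base points $x_i$ lie in $\partial X$ is the image of a radial map from an $n$-dimensional half-space model.*

## 5. Distance coordinates

### 5.1. Comparing two scales

In this subsection, suppose that $(X/R_i,x_i)$ converges to an $n$-dimensional model space $(H,0)$. Put $W=X$ if $H$ is a normed space, and $W=\partial X$ otherwise. Assume $x_i\in W$. Let $r_i=o(R_i)$ and $(Y,y)=\lim(X/r_i,x_i)$.

Unit-speed geodesics starting at distance $o(R_i)$ from $x_i$ *have direction $v$* if they converge in $H$ to a non-degenerate segment or ray $t\mapsto tv$. By Lemma 4.3, if their endpoints converge in $H$ to a unit vector $v$, then they have direction $v$.

**Lemma 5.1.** *There is an isometry $e:(Y,y)\to(H,0)$ such that geodesics from $x_i$ with direction $v$ converge in $Y$ to the ray $t\mapsto e^{-1}(tv)$.*

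*Proof.* For geodesics $\gamma_i:[0,1]\to X$ from $x_i$ of length $O(R_i)$, put
$$e\big(\lim\gamma_i(r_i/R_i)\big)=\lim\gamma_i(1).$$
The left limit is taken in $Y$ and the right one in $H$. By (1.1), this defines a radial map $Y\dashrightarrow H$.

By (4.1) or (4.2), there is a radial map $H'\dashrightarrow Y$ from a model space of the same type as $H$. By Lemma 2.1, the composition is an isometry defined on all of $H'$. Hence $e$ is an isometry defined on all of $Y$. The assertion about rays follows from Lemma 4.3. ∎

We identify $Y$ with $H$ through $e$. Suppose that $\sigma,\sigma'$ are rays in $Y$ arising as limits of unit-speed geodesics with common endpoints $q_i$, where $r_i=o(d(x_i,q_i))$. Applying (1.1) at $q_i$ gives
$$d(\sigma(t),\sigma'(t))\ge d(\sigma(0),\sigma'(0)),\qquad t\ge0.\tag{5.1}$$

**Lemma 5.2.** *Assume that every point of $L\subset Y$ is a limit of points of $W$. This is automatic if $H$ is a normed space.*

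1. *If $z_i\in W$ converge to $z\in L$, then geodesics from $z_i$ with direction $v$ converge in $Y$ to $t\mapsto z+tv$.*
2. *Let $v$ be a unit vector in the interior of $H$ at which the norm has a differential $\xi$. Suppose that all geodesics to $q_i$ from points at distance $O(r_i)$ from $x_i$ have direction $v$. Then $(d(q_i,\cdot)-d(q_i,x_i))/r_i$ converges to $-\xi$ on $Y$.*

*Proof.* (1) Apply Lemma 5.1 with base points $z_i$. It gives a linear isometry $A$ preserving $H$, depending on the sequence $(z_i)$, such that the limit rays are $z+tAv$. For the sequence $(x_i)$ we have $A=I$.

Fix a unit vector $u\in L$, and choose points converging to $u$ and to $-u$ at scale $R_i$. Take two sequences in $W$, with limits $z\ne z'$ in $L$ and associated maps $A,A'$. Applying (5.1) for both $u$ and $-u$ yields
$$\|z-z'+t(A-A')u\|\ge\|z-z'\|\qquad\text{for all }t\in\mathbb R.$$
So some supporting functional of the norm of $L$ at $z-z'$ annihilates $(A-A')u$.

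Let the norm of $L$ have differential $\zeta$ at $b\in L$. Choose a sequence in $W$ converging to $\lambda b$, with associated map $A_\lambda$. We obtain supporting functionals $\zeta_\lambda$ at $\lambda b-z$ and $\zeta_\lambda'$ at $\lambda b$ with
$$\zeta_\lambda((A_\lambda-A)u)=0=\zeta'_\lambda((A_\lambda-I)u).$$
Both functionals tend to $\zeta$ as $\lambda\to\infty$, and $A_\lambda$ is bounded. Hence $\zeta((A-I)u)=0$. Such $\zeta$ span $L^*$, so $A=I$ on $L$. If $H$ is a half-space, $A$ is an orthogonal map fixing $L$ and preserving $H$, so again $A=I$.

(2) Let $f$ be the limit function. Every point of $H$ has the form $z+tv$ with $z\in L$ and $t\ge0$. By (1), $f(a+tv)=f(a)-t$ for all $a\in H$ and $t\ge0$. Since $f$ is $1$-Lipschitz,
$$f(a)-f(a')\ge t-\|a-a'+tv\|\longrightarrow-\xi(a-a')\qquad(t\to\infty).$$
Exchanging $a$ and $a'$ gives equality. ∎

### 5.2. Interior charts

**Proposition 5.3.** *For every $\varepsilon>0$ there is $\kappa>0$ with the following property. Suppose $(X/R,p)$ is $\kappa$-close to an $n$-dimensional normed space. Then any prescribed dense subset of $X$ contains points $q_1,\dots,q_n$ such that*
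$$F=(d(q_1,\cdot),\dots,d(q_n,\cdot))$$
*is an open $(1+\varepsilon)$-bi-Lipschitz embedding of $B(p,\kappa R)$ into $\mathbb R^n$ with a suitable norm.*

*Proof.* Suppose there are counterexamples $p_i,R_i$ with $\kappa_i\to0$, and let $(V,0)=\lim(X/R_i,p_i)$. Choose unit vectors $v_1,\dots,v_n$ at which the norm has independent differentials $\xi_1,\dots,\xi_n$. Identify $V$ with $\mathbb R^n$ through $(-\xi_1,\dots,-\xi_n)$. Choose $q_{a,i}\to v_a$ in the prescribed dense sets, and let $F_i$ be the corresponding maps.

Whenever $d(p_i,x_i)$ and $r_i$ are $o(R_i)$, Lemma 5.2 shows that $(F_i-F_i(x_i))/r_i$ converges to an isometry onto $V$. These sequences are arbitrary. So, given $\epsilon\in(0,\frac1{10})$, for most $i$ the map $F=F_i$ has the following properties for all $x\in B(p_i,2\kappa_iR_i)$ and $r\le2\kappa_iR_i$:

* **(a)** $\big|\,\|F(x)-F(x')\|-d(x,x')\big|\le\epsilon r$ for all $x'\in\bar B(x,r)$;
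* **(b)** every point of $\bar B(F(x),r)$ lies within $\epsilon r$ of $F(\bar B(x,r))$.

Property (a) with $r=d(x,x')$ gives the bi-Lipschitz bound.

For openness, let $z$ be close to $F(x)$. Start from $x^0=x$ and apply (b) at $x^j$ with $r=\|F(x^j)-z\|$ to find $x^{j+1}$. The errors and step lengths decay geometrically, so the points converge to a preimage of $z$ near $x$. For small $\epsilon$, this contradicts the choice of the counterexamples. ∎

In particular, $\mathcal H^n(\bar B(y,r))/(\omega_nr^n)\to1$ as $r\to0$ at every regular point $y$. Blowing up a chart at a regular point and differentiating the resulting bi-Lipschitz map also shows that $y\mapsto T_y$ is continuous on $\mathcal R$ for the Banach–Mazur distance.

*Proof of Theorem 1.1.* Properness, doubling and integrality were proved above, and the upper volume bound is (4.1). Every ball contains a regular point, hence an $n$-dimensional bi-Lipschitz chart. So balls have positive measure and the topological dimension is at least $n$. The topological dimension never exceeds the Hausdorff dimension.

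For regular $p$, the identity $X=\exp_p(D_p)$ gives rectifiability. Since $\mathcal H^n$ is non-trivial, $\mathrm{MCP}(0,n)$ follows from [Ke, Proposition 2.23]. ∎

### 5.3. Boundary charts

**Lemma 5.4.** *If a limit space $Y=\lim(X/r_i,x_i)$ is isometric to a half-space of an $n$-dimensional normed space $V$, then the limit of $\partial X$ is $\partial Y$.*

*Proof.* By (4.2), an $r$-ball centered at a limit of points of $\partial X$ has measure at most $\omega_nr^n/2$. So such limits lie in $\partial Y$.

Conversely, suppose that $b=\lim b_i\in\partial Y$ is not such a limit. Then, for some $a>0$ and most $i$, the ball $K_i=\bar B(b_i,a)\subset X/r_i$ misses $\partial X$. Let $M$ be the open set of $n$-manifold points of $X$. By Proposition 5.3, the compact set $K_i\setminus M$ lies in $\mathcal S_{n-2}$.

Using partitions of unity, choose Lipschitz maps $\psi_i:K_i\to V$ converging to the inclusion of $\bar B_Y(b,a)$. The compact set $\psi_i(K_i\setminus M)$ is $\mathcal H^{n-1}$-null. Therefore
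$$\Omega_i=B_V(b,a/2)\setminus\psi_i(K_i\setminus M)$$
is connected, open, and dense in that ball. For most $i$, the set $\psi_i^{-1}(\Omega_i)$ is an open subset of $M$, and $\psi_i$ maps it properly to $\Omega_i$. The mod $2$ degree of this map is $0$, because points at a definite distance from $Y$ are not attained.

Now take an interior point $y=\lim y_i$ of $Y$ with $\|y-b\|<a/4$. At a sufficiently small fixed scale, $(Y,y)$ is as close to $(V,0)$ as we wish. Proposition 5.3 thus gives uniformly bi-Lipschitz maps $g_i$ from a fixed closed Euclidean ball onto neighborhoods of $y_i$ of uniform size, sending the center to $y_i$.

The maps $\psi_ig_i$ converge uniformly to an embedding that sends the center to $y$. For points sufficiently close to $y$, all $\psi_i$-preimages lie in the interior of the image of $g_i$. So the mod $2$ degree is $1$, a contradiction. ∎

Consequently, the assumption of Lemma 5.2 always holds.

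**Proposition 5.5.** *Let $p\in\mathcal S_{n-1}\setminus\mathcal S_{n-2}$ and $T_p=H\subset V$. For every $\varepsilon>0$, a neighborhood of $p$ is $(1+\varepsilon)$-bi-Lipschitz to a relatively open subset of the closed region above a Lipschitz graph in $V$.*

*Proof.* Let $R_i\to0$, so that $(X/R_i,p)\to(H,0)$. Define $F_i$ as in Proposition 5.3, now choosing the vectors $v_a$ in the interior of $H$.

**Step 1: limits of $F_i$.** Let $d(p,x_i)$ and $r_i$ be $o(R_i)$, and put $l_i=d(x_i,\partial X)$.

If $l_i=O(r_i)$, move the base points to $\partial X$. Lemmas 5.2 and 5.4 show that $(F_i-F_i(x_i))/r_i$ converges to an isometry onto a translate of $H$. This isometry carries the limit of $\partial X$ onto the boundary.

Suppose instead that $r_i=o(l_i)$. We claim that the limit is an isometry onto $V$. Apply the previous case at scale $l_i$. It identifies $\lim X/l_i$ with $H$, and $x=\lim x_i$ has distance $1$ from $L$. By Lemma 5.2(1), every ray $t\mapsto z+tv_a$ with $z\in H$ is a limit of geodesics to $q_{a,i}$.

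Let $\sigma$ be any limit of unit-speed geodesics to $q_{a,i}$ with $\sigma(0)=x$. For $t\le1/2$, the point $z=\sigma(t)-tv_a$ lies in $H$. Then (5.1) gives
$$0=\|\sigma(t)-(z+tv_a)\|\ge\|x-z\|.$$
Hence $\sigma(t)=x+tv_a$.

It follows that, at scale $l_i$, the initial parts of all geodesics from $B(x_i,\sqrt{r_il_i})$ to $q_{a,i}$ converge uniformly to this segment. Choose $c_i\to0$ so slowly that $\sqrt{r_i/l_i}$, the error in this convergence, and the Gromov–Hausdorff error are all $o(c_i)$. Then $(X/(c_il_i),x_i)\to(V,0)$, and at this scale those geodesics have direction $v_a$. Lemma 5.2(2), applied at the scales $c_il_i$ and $r_i$, proves the claim.

**Step 2: the image.** Fix a small $\epsilon>0$. By Step 1 and the contradiction argument of Proposition 5.3, some $F=F_i$ has the following properties for all $x$ in a neighborhood $U$ of $p$ and all $r$ below a fixed bound. Property (a) holds, property (b) holds when $r\le d(x,\partial X)$, and:

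* **(c)** if $x\in\partial X$, then $F(\bar B(x,r))$ lies within $\epsilon r$ of $F(x)+H$, and $F(\partial X\cap\bar B(x,r))$ is within Hausdorff distance $\epsilon r$ of $(F(x)+L)\cap\bar B(F(x),r)$.

After shrinking $U$, the map $F$ is bi-Lipschitz on $U$ with constant close to $1$, and it is open on $U\setminus\partial X$.

Let $\pi:V\to L$ be the projection along a unit vector $\nu\in H$ with $d(\nu,L)=1$, so that $\|\pi\|\le2$. By (a) and (c), $\pi F$ is bi-Lipschitz on $\partial X\cap U$. The iteration used in Proposition 5.3, with (c) in place of (b), shows that it is open there as a map to $L$. Thus, near $F(p)$, the set $F(\partial X\cap U)$ is a graph $\Gamma$ over $L$ with small Lipschitz constant.

Take a small open cylinder $O$ about $F(p)$ that $\Gamma$ divides into two components. The set $F(U)\cap(O\setminus\Gamma)$ is open and closed in $O\setminus\Gamma$. It is non-empty, because neighborhoods of $p$ have dimension $n$. By (c) it does not contain the lower component. Hence it is exactly the upper component. ∎

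*Proof of Theorem 1.3.* Let $\Sigma$ be the closed set of points that have no neighborhood bi-Lipschitz to an open subset of a Euclidean half-space of dimension $n$. Propositions 5.3 and 5.5 give $\Sigma\subset\mathcal S_{n-2}$. The remaining statements follow from Propositions 4.1, 4.2 and 5.3. ∎

## 6. Constancy of the tangent norm

For $n$-dimensional normed spaces $V,V'$ with unit balls $B_V,B_{V'}$, put
$$\rho(V,V')=\inf\{\mathcal H^n(AB_V\,\triangle\,B_{V'}):\ A:V\to V'\text{ linear and measure preserving}\}.$$
This is a metric on isometry classes. Indeed, if $\rho(V,V')=0$, a minimizing sequence is bounded by convexity and subconverges to an isometry. Rescaling shows that every linear isomorphism $A$ satisfies
$$\rho(V,V')\le2\,\mathcal H^n(AB_V\,\triangle\,B_{V'}).\tag{6.1}$$
In particular, $y\mapsto T_y$ is $\rho$-continuous on $\mathcal R$. We show that this map has derivative zero almost everywhere, and that it is locally Lipschitz along typical geodesics.

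We will use the following observation. If $q$ is regular, then **almost every point is interior to a geodesic from $q$**. Indeed, the vectors $u\in D_q$ having no multiple $\lambda u\in D_q$ with $\lambda>1$ form a Borel set that meets each ray at most once, and $\exp_q$ is Lipschitz. By (1.1) geodesics do not branch, so an interior point is joined to $q$ by a unique geodesic.

### 6.1. Second-order expansions

**Lemma 6.1.** *For almost every pair $(q,y)$ there is $C$ such that, for all geodesics $\gamma$ from $y$ and all $t\in[0,1]$,*
$$\big|d(q,\gamma(t))-(1-t)d(q,y)-t\,d(q,\gamma(1))\big|\le Ct\,d(y,\gamma(1))^2.\tag{6.2}$$

*Proof.* For fixed $C$, the set of pairs where (6.2) fails is $\sigma$-compact. So the condition is Borel, and we may use Fubini's theorem.

For almost every regular $y$, almost every $q$ has two properties. First, a geodesic from $q$ passes through $y$. Second, the norm of $T_y$ is twice differentiable at the initial vector $a$ of the geodesic from $y$ to $q$; this holds because $\exp_y$ preserves null sets.

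The geodesic continues to a point $\exp_y(-ba)$ with $b>0$. Since $\exp_y$ is $1$-Lipschitz, all $u\in D_y$ satisfy
$$(1+b)\|a\|-\|ba+u\|\le d(q,\exp_yu)\le\|a-u\|.$$
Both bounds equal $\|a\|-\xi(u)+O(\|u\|^2)$, where $\xi$ is the differential of the norm at $a$. This implies (6.2). ∎

Cover $\mathcal R$ by countably many charts from Proposition 5.3, choosing each $q_a$ so that (6.2) holds for almost every $y$. Fix one chart, and identify its domain $U$ with its image in $\mathbb R^n$. We write $|\cdot|$ for the Euclidean norm.

Let $G\subset U\cap\mathcal R$ be a Borel set of full measure on which the metric differential $N_y$ exists and (6.2) holds for $q_1,\dots,q_n$. The norms $N_y$ are uniformly equivalent to $|\cdot|$.

Let $y\in G$. Applying (6.2) to initial subsegments shows that every geodesic $\gamma$ from $y$ has a derivative $\gamma'(0)$ in coordinates, and that $\gamma(1)-y-\gamma'(0)=O(d(y,\gamma(1))^2)$ when $\gamma(1)\in U$. The map $\gamma^+\mapsto\gamma'(0)$ extends to a distance-preserving map $T_y\to(\mathbb R^n,N_y)$. It is onto by invariance of domain, and hence linear. With this identification,
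$$|\exp_y(u)-y-u|\le C(y)|u|^2\qquad\text{whenever }\exp_y(u)\in U,\tag{6.3}$$
for a Borel function $C(y)$.

Let $\log_yw$ denote a vector in $\exp_y^{-1}(w)$; it is unique for almost every $w$. For small $r$ and for $a$ in $\mathbb B=\{|a|\le3\}$, define $P_{y,r}(a)$ by
$$\log_y(y+ra)=ra-r^2P_{y,r}(a).$$
By (6.3), $|P_{y,r}|$ is bounded by a constant multiple of $C(y)$.

**Lemma 6.2.** *For almost every $y\in G$ there is a locally bounded measurable map $Q_y:\mathbb R^n\to\mathbb R^n$ such that $Q_y(\lambda u)=\lambda^2Q_y(u)$ for all real $\lambda$, and $P_{y,1/j}\to Q_y$ in $L^1(\mathbb B)$.*

*Proof.* Let $\gamma$ be a geodesic. At an interior time $t$ with $\gamma(t)\in G$, (6.3) gives the two-sided expansion
$$\gamma(t+h)=\gamma(t)+h\gamma'(t)+O(h^2),$$
since the two halves of $\gamma$ have opposite directions.

By a classical argument, $\gamma$ has a second-order Taylor expansion at almost all such times. Indeed, on a set $J$ of times where the bound is uniform, $\gamma'$ is locally Lipschitz. Take a density point $t$ of $J$ where $\gamma'|_J$ is differentiable. Subdivide the interval from $t$ to $t+h$ by points of $J$ with mesh $o(h)$, and sum the first-order expansions. This gives the Taylor expansion with error $o(h^2)$.

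Consider the pairs $(p,y)\in X\times G$ for which some geodesic from $p$ passes through $y$ and has a second-order expansion there. They form a Suslin set, which is therefore measurable. For regular $p$, polar coordinates in $T_p$ and the Lipschitz property of $\exp_p$ show that almost every $y\in G$ qualifies. By Fubini's theorem, for almost every $y\in G$, almost every $p$ qualifies.

Fix such a $y$. Let $\mathcal C$ be the symmetric Borel cone of vectors $u$ for which $hu\in D_y$ for all small $|h|$ and
$$\exp_y(hu)=y+hu+h^2Q_y(u)+o(h^2)\qquad(h\to0^\pm)$$
for some vector $Q_y(u)$. Then $\exp_y(\mathcal C\cap D_y)$ has full measure in $X$. So
$$\mathcal H^n(\mathcal C\cap\bar B(0,r))\ge\mathcal H^n(\bar B(y,r))=(1-o(1))\,\omega_nr^n.$$
Being a cone, $\mathcal C$ has full measure. Put $Q_y=0$ outside $\mathcal C$.

Finally, let $r=1/j$ and $u_r(a)=r^{-1}\log_y(y+ra)$. Then
$$P_{y,r}(a)=\frac{\exp_y(ru)-y-ru}{r^2}\qquad\text{at }u=u_r(a).$$
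By the theorems of Egorov and Lusin, outside a set of arbitrarily small measure in a large ball, this quotient converges uniformly to $Q_y$ and $Q_y$ is continuous. The maps $u_r$ converge uniformly to the identity and have uniformly Lipschitz inverses. So the $u_r$-preimages of the exceptional set are uniformly small. This gives convergence in measure, and boundedness gives convergence in $L^1$. ∎

### 6.2. The derivative vanishes

**Lemma 6.3.** *Up to a null set, $X$ is a countable union of compact sets $E\subset\mathcal R$ such that, for almost every $y\in E$,*
$$\rho(T_z,T_y)=o(d(z,y))\qquad\text{as }z\to y\text{ in }E.$$

*Proof.* By the theorems of Egorov and Lusin, almost all of $G$ is covered by countably many compact sets $E$ with three properties:

* $C(y)$ is bounded on $E$;
* $y\mapsto Q_y\in L^1(\mathbb B)$ is continuous on $E$;
* the convergence in Lemma 6.2 is uniform on $E$.

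For $y,z\in E$ and $w\in U$, the properties of the exponential maps give
$$N_z(\log_zw)=d(z,w)\le N_y(\log_yw-\log_yz).\tag{6.4}$$
Take $w=z+|z-y|v$ with $|v|=1$ and $z$ close to $y$. By (6.3), $N_z(v)\le N_y(v)+O(|z-y|)$, uniformly. By symmetry, $y\mapsto N_y$ is Lipschitz on $E$. As a map into the Hilbert space $L^2(\mathbb B)$, it has a Lipschitz extension to $\mathbb R^n$, which is differentiable almost everywhere.

Fix a density point $y$ of $E$ at which it is differentiable. Write the derivative as $\dot N(u,v)$. This is linear in the displacement $u$, and even and positively $1$-homogeneous in $v$. Put $Q=Q_y$, and let $\xi_v$ be the differential of $N_y$ at $v$, defined for almost every $v$.

Let $r=1/j$ and $|u|,|v|\le1$, with $z=y+ru\in E$. Taking $w=z+rv$ in (6.4) gives
$$N_z\big(v-rP_{z,r}(v)\big)\le N_y\big(v-r[P_{y,r}(u+v)-P_{y,r}(u)]\big).$$
Subtract $N_y(v)$, divide by $r$, and let $j\to\infty$. The set of admissible $u$ tends to full measure. In measure with respect to $(u,v)$, we have
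$$P_{z,r}(v)\to Q(v),\qquad\frac{N_z(v)-N_y(v)}{r}\to\dot N(u,v).$$
Moreover, supporting functionals of $N_z$ at points tending to $v$ converge to $\xi_v$ whenever $\xi_v$ exists. We obtain, for almost all $|u|,|v|\le1$,
$$\dot N(u,v)+\xi_v\big(Q(u+v)-Q(u)-Q(v)\big)\le0.\tag{6.5}$$

The left side changes sign under $(u,v)\mapsto(-u,-v)$, because $Q$ is even and $\xi_{-v}=-\xi_v$. **So (6.5) is an equality.** By homogeneity, the equality holds almost everywhere in $\mathbb R^n\times\mathbb R^n$.

Convolve it in $u$ with an even, smooth, compactly supported probability kernel, and let $\tilde Q$ be the convolution of $Q$. For almost every $v$, almost every $\lambda>0$ and all $u$,
$$\lambda\dot N(u,v)+\xi_v\big(\tilde Q(u+\lambda v)-\tilde Q(u)-\lambda^2Q(v)\big)=0.$$
Dividing by $\lambda$ and letting $\lambda\to0$ gives
$$\dot N(u,v)=-\xi_v(\Lambda_uv),\qquad\text{where }\Lambda_u=d\tilde Q_u\text{ is a linear map}.$$

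Now let $z\to y$ in $E$, with $r=|z-y|$ and $(z-y)/r\to u$. By dominated convergence, the norms $N_z$ and $N_y\circ(I-r\Lambda_u)$ differ by $o(r)$ in $L^1(\mathbb B)$. In polar coordinates, this says that their unit balls have symmetric difference of measure $o(r)$. The second norm is isometric to $N_y$, so (6.1) completes the proof. ∎

### 6.3. Integration along geodesics

Fix $p\in\mathcal R$. For $0<t\le1$, let $A_t$ be the closed set of points $\gamma(t)$, where $\gamma$ ranges over the geodesics from $p$. For $s<t$, inequality (1.1) gives a $(t/s)$-Lipschitz map
$$e_{st}:A_s\to A_t,\qquad\gamma(s)\mapsto\gamma(t).$$

**Lemma 6.4.** *For every compact interval $I\subset(0,1)$ there is $C_I$ such that, for all $s<t$ in $I$,*
$$\rho(T_x,T_{e_{st}(x)})\le C_I(t-s)\qquad\text{for almost every }x\in A_s.$$

*Proof.* Put $\tau=(t-s)/(1-s)$. We first show that every compact set $K\subset A_s$ satisfies
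$$\mathcal H^n(e_{st}(K))\ge(1-\tau)^n\,\mathcal H^n(K).\tag{6.6}$$
The function
$$c(x,z)=\frac{d(p,x)^2}{s}+\frac{d(x,z)^2}{1-s}-d(p,z)^2$$
is non-negative. For $x\in K$, it vanishes exactly when $z=e_{s1}(x)$.

Take a finite net in $e_{s1}(K)$. Partition $K$ into Borel sets $K_z$, indexed by the net, such that $z$ minimizes $c(x,\cdot)$ over the net for $x\in K_z$. Let $K_z'$ be the Borel set of points with parameter $\tau$ on geodesics from points of $K_z$ to $z$. By (1.1) at $z$,
$$\mathcal H^n(K_z')\ge(1-\tau)^n\,\mathcal H^n(K_z).$$

The sets $K_z'$ are disjoint. To see this, suppose $m$ arises both from $(x,z)$ and from $(x',z')$. Add the inequality
$$d(x,z')^2\le\frac{d(x,m)^2}{\tau}+\frac{d(m,z')^2}{1-\tau}$$
to the analogous one for $(x',z)$. The right sides sum to $d(x,z)^2+d(x',z')^2$. By minimality, this is at most the sum of the left sides, so equality holds in both. Thus $m$ has parameter $\tau$ on geodesics from $x$ to both $z$ and $z'$, and (1.1) forces $z=z'$.

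As the mesh of the net tends to zero, $c(x,z)\to0$ uniformly for $x\in K_z$. By compactness, $\bigcup_zK_z'$ eventually lies in any given neighborhood of $e_{st}(K)$. This proves (6.6).

In particular, preimages of null sets under $e_{st}$ are null. So, at almost every $x\in A_s$, we may differentiate $e_{st}$ in charts and obtain a linear map $T_x\to T_{e_{st}(x)}$. Its norm is at most $t/s$. By (6.6) and the area formula, its Jacobian with respect to $\mathcal H^n$ is at least $(1-\tau)^n$ almost everywhere. Hence (6.1) gives
$$\rho(T_x,T_{e_{st}(x)})\le2\omega_n\big(2(t/s)^n-(1-\tau)^n-1\big)\le C_I(t-s).\qquad∎$$

*Proof of Theorem 1.4.* The function $\varphi(x)=\rho(T_x,T_p)$ is continuous on $\mathcal R$. Almost every $q$ is regular and is joined to $p$ by a unique geodesic $\gamma_q$. For each $t$, the map $q\mapsto\gamma_q(t)$ pulls null sets back to null sets, since $e_{t1}$ is Lipschitz. By Fubini's theorem, almost every $q$ therefore has two properties:

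* For almost every $t$, the point $\gamma_q(t)$ lies in one of the sets $E$ of Lemma 6.3 and satisfies the conclusion of that lemma.
* By Lemma 6.4, $\varphi\circ\gamma_q$ agrees almost everywhere with a locally Lipschitz function $\psi$ on $(0,1)$.

Almost every $t$ is a point of differentiability of $\psi$, and also a density point of $\gamma_q^{-1}(E)\cap\{\psi=\varphi\circ\gamma_q\}$ for the relevant set $E$. At such times, Lemma 6.3 gives $\psi'(t)=0$. So $\psi$ is constant.

Continuity of $\varphi$ at $p$ and $q$ yields $\varphi(q)=\varphi(p)=0$. Since such points $q$ are dense, $\varphi$ vanishes on $\mathcal R$. Put $V=T_p$.

Finally, suppose $T_x$ is a half-space in a normed space $V'$. Each chart from Proposition 5.5 has regular points in its interior. Blowing up at one of them shows that $V$ and $V'$ have Banach–Mazur distance at most $(1+\varepsilon)^2$. As $\varepsilon$ is arbitrary, they are isometric. ∎

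*Proof of Corollary 1.5.* Inequality (1.2) passes to limit geodesics, which by Lemma 4.3 are the linear segments of $V$. So if $X$ is $S$-concave, then $V$ satisfies (1.2) along linear segments. This is the meaning of $S$-concavity for the norm of $V$.

Conversely, assume this inequality in $V$. Suppose first that $m=\gamma(t)$ is regular, where $0<t<1$. We can write
$$\gamma(0)=\exp_m(-tu),\qquad\gamma(1)=\exp_m((1-t)u),\qquad z=\exp_m(a),$$
with $\|u\|=d(\gamma(0),\gamma(1))$. Then
$$d(z,m)^2=\|a\|^2\ge(1-t)\|a+tu\|^2+t\|a-(1-t)u\|^2-St(1-t)\|u\|^2.$$
Since $\exp_m$ is $1$-Lipschitz, (1.2) follows.

For a general $\gamma$ and $s<1$, the restriction $\gamma|_{[0,s]}$ is the unique geodesic between its endpoints. For almost every $q$, the geodesics from $\gamma(0)$ to $q$ have a regular point at parameter $t$. Let such points $q$ tend to $\gamma(s)$, and then let $s\to1$. This proves (1.2) for $\gamma$.

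Euclidean spaces satisfy (1.2) with $S=1$. For $X$, that inequality is the Alexandrov condition of non-negative curvature. ∎
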